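\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\pagestyle{headings}
\title{Tight Bounds for the Dimension of Divisibility Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Dimension of Divisibility Orders}
\institute{}
\maketitle

\begin{abstract}
The dimension of a partially ordered set $P$, written $\dim P$, is the least number of linear orders whose intersection is $P$. For the integers $1,\ldots,n$ ordered by divisibility, Lewis and Souza proved that the dimension is $\Omega\left((\log n/\log\log n)^2\right)$. The best upper bound so far, due to Souza and Versteegen, is larger by a factor of order $\log\log\log n$. We settle the order of growth by showing that the dimension is $\Theta\left((\log n/\log\log n)^2\right)$. The construction is explicit: $q^2$ linear orders suffice whenever $q$ is a prime power with $q^q>n$.

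We then reduce arbitrary intervals of integers to this case. For all $N\ge\kappa$, the divisibility order on $[N/\kappa,N]$ has dimension $\Theta\left((\log\kappa/\log\log\kappa)^2\right)$, which improves an upper bound of Haiman by a factor of order $\log\kappa$. Matching upper and lower bounds also follow for polynomials over a fixed finite field and for ideals of a fixed number field.
\end{abstract}

\section{Introduction}
Let $P$ be a finite partially ordered set (poset). A linear extension of $P$ is a linear order on the same elements that contains the order of $P$. A family of linear extensions whose intersection is $P$ is called a realizer, and the dimension $\dim P$ is the least size of a realizer. Equivalently, it is the least $t$ such that $P$ embeds in $\mathbb{R}^t$ with the coordinatewise order. The notion is due to Dushnik and Miller \cite{DM}, and the monograph \cite{Trotter} gives a general account.

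Much of the theory concerns posets built from sets. Dushnik \cite{Dushnik} and Kierstead \cite{Kierstead} studied the singletons and the $k$-subsets of a finite set, ordered by inclusion. Brightwell, Kierstead, Kostochka and Trotter \cite{BKKT} studied two nearby layers of the Boolean lattice. F\"uredi and Kahn \cite{FK} bounded the dimension in terms of the maximum degree of the comparability graph, and the optimal bound of that kind was recently found by Groenland, Montgomery, Nenadov and Sauermann \cite{GMNS}.

The corresponding question for divisibility has remained open. Let $D[u,v]$ be the set of positive integers in the real interval $[u,v]$, ordered by divisibility. Logarithms without a base are natural, and we write
\[
\ell(x)=\frac{\log x}{\log\log x}.
\]
Using one coordinate for each prime embeds $D[1,n]$ in dimension about $n/\log n$. Lewis and Souza \cite{LS} showed that far fewer coordinates are needed:
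\[
\left(\tfrac1{16}-o(1)\right)\ell(n)^2\ \le\ \dim D[1,n]\ \le\ O\left(\ell(n)^2\log\log n\right).
\]
Souza and Versteegen \cite{SV} used cover-free families to lower the upper bound to $O(\ell(n)^2\log\log\log n)$. To our knowledge, this is the best bound known.

For intervals the gap is wider. Lewis and Souza bounded $\dim D[N/\kappa,N]$ from above by $\kappa(\log\kappa)^{1+o(1)}$, independently of $N$, and their lower bound is $\Omega(\ell(\kappa)^2)$. Haiman \cite{Haiman} improved the upper bound to $O(\ell(\kappa)^2\log\kappa)$. The extra difficulty is that two integers of similar size can differ in their exponents at very many primes.

Our construction resembles the method by which Adiga, Babu and Chandran \cite{ABC} approximate boxicity and, through it, poset dimension. They cut the vertex set into blocks, represent each block separately while discarding the constraints that do not involve it, and take the union of the representations. Within a block they use a normal form, which they call \emph{nice}: once the block has been ordered, the position of everything else is forced. Our blocks are sets of primes. In \cite{ABC} there is one partition into very small blocks, and each block is solved by exhaustive search. Here we use several partitions into large blocks, and in the main construction each block contributes a single nice coordinate.

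The arguments use little about the integers, so we give them in a general setting. By an \textbf{arithmetical semigroup} (see \cite{Knopfmacher}) we mean a free commutative monoid $\mathcal{S}$ on a countably infinite set of generators, called primes, with a multiplicative real norm $\|\cdot\|$. We require that $\|p\|\ge2$ for every prime $p$, and that the number $\pi(x)$ of primes of norm at most $x$ is finite for every $x$. Let $D_{\mathcal S}[u,v]$ be the set of elements with norm in $[u,v]$, ordered by divisibility. We consider two conditions:
\begin{itemize}
\item[(U)] there is an $x_0\ge1$ such that $\pi(x)\le x$ for all $x\ge x_0$;
\item[(L)] $\pi(x)\ge x^{1-o(1)}$ as $x\to\infty$.
\end{itemize}
The positive integers satisfy (U) with $x_0=1$, and they satisfy (L) by Chebyshev's estimate.

\subsection*{Our results}
We close both gaps. The first theorem concerns the integers up to $n$.

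\begin{theorem}\label{thinit}
If $q$ is a prime power and $2\le n<q^q$, then $\dim D[1,n]\le q^2$. As $n\to\infty$,
\[
\left(\tfrac1{16}-o(1)\right)\ell(n)^2\ \le\ \dim D[1,n]\ \le\ (1+o(1))\,\ell(n)^2 .
\]
\end{theorem}

\begin{theorem}\label{thint}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that, for all real $N\ge\kappa\ge16$,
\[
\dim D[1,\kappa/2]\ \le\ \dim D[N/\kappa,N]\ \le\ \dim D[1,\kappa^{1+\epsilon}]+C_\epsilon\log\kappa\,\log\log\kappa .
\]
In particular, $\dim D[N/\kappa,N]=\Theta(\ell(\kappa)^2)$, with absolute implied constants.
\end{theorem}

The same proofs give the following general statement.

\begin{theorem}\label{thgen}
Let $\mathcal S$ be an arithmetical semigroup satisfying \textup{(U)} and \textup{(L)}. As $\kappa\to\infty$, uniformly in $N\ge\kappa$,
\[
\left(\tfrac1{16}-o(1)\right)\ell(\kappa)^2\ \le\ \dim D_{\mathcal S}[N/\kappa,N]\ \le\ (1+o(1))\,\ell(\kappa)^2 .
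\]
\end{theorem}

Sections \ref{secinit}, \ref{secint} and \ref{secgen} contain the three proofs. The upper bounds are the new part. The lower bounds follow the argument of Lewis and Souza \cite{LS}, and we include them to keep the paper self-contained.

\medskip\noindent
\textbf{Remarks:}
\begin{itemize}
\item[(1)] Our partitions come from the polynomial codes of Kautz and Singleton \cite{KS}. Codes of this kind have been used for dimension before \cite{Kierstead,SV}. When primes of different sizes are handled by separate codes, each of about $\log\log\log n$ ranges costs order $\ell(n)^2$. We use one code for all primes, let the degree grow with the prime, and order each block by size. A prime is then obstructed only by larger primes, and each of these obstructs it in a number of partitions bounded by a multiple of its own logarithm.
\item[(2)] In Theorem \ref{thint}, pairs that differ at many primes are separated by counting prime factors in random blocks and breaking ties in two opposite ways. This device comes from the work on Boolean layers in \cite{BKKT}, and Haiman \cite{Haiman} adapted that approach to multisets. We apply it separately in narrow ranges of primes, and link the ranges by one additional coordinate.
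\item[(3)] We do not determine the leading constant. By Theorem \ref{thint}, if $\dim D[1,n]/\ell(n)^2$ has a limit, then $\dim D[N/\kappa,N]/\ell(\kappa)^2$ has the same limit, uniformly in $N\ge\kappa$.
\end{itemize}
\textbf{Corollaries:}
Theorem \ref{thgen} determines the order of growth in two other divisibility orders.
\begin{itemize}
\item[(1)] \textbf{Polynomials over a finite field:} Fix a prime power $r$. The monic polynomials over $\mathbb F_r$ with degree between $d-\delta$ and $d$ form a poset of dimension $\Theta((\delta/\log_r\delta)^2)$ as $\delta\to\infty$, uniformly in $d\ge\delta$. The upper bound in \cite{Haiman} is cubic in $\delta$, up to logarithmic factors.
\item[(2)] \textbf{Ideals of a number field:} In the ring of integers of a fixed number field, the nonzero ideals with norm in $[N/\kappa,N]$ form a poset of dimension $\Theta(\ell(\kappa)^2)$ as $\kappa\to\infty$, uniformly in $N\ge\kappa$.
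\end{itemize}
\textbf{The $2$-dimension:}
One may also ask for the least $t$ such that $D[1,n]$ embeds in the lattice of subsets of a $t$-element set. Our construction depends on the order inside each block, so it does not give such an embedding. We make no improvement on that problem.

\section{Prerequisites}\label{prereq}
Until the end of Section \ref{secint}, $\mathcal S$ is a fixed arithmetical semigroup satisfying (U), and we omit the subscript in $D_{\mathcal S}$. We list the primes as $p_0,p_1,p_2,\ldots$ in order of nondecreasing norm, and write $\mathcal P_n$ for the set of primes of norm at most $n$. The exponent of a prime $p$ in $m$ is $v_p(m)$. For a set $T$ of primes, put
\[
m_T=\prod_{p\in T}p^{v_p(m)},\qquad \Omega_T(m)=\sum_{p\in T}v_p(m).
\]
We also fix an injection $\iota:\mathcal S\to\mathbb Z$.

A \emph{coordinate} of a poset $P$ is an order-preserving map $f$ from $P$ to a linearly ordered set. It \emph{reverses} the ordered pair $(a,b)$ if $f(a)>f(b)$. The proofs of the next four lemmas are short and are collected in the Appendix.

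\begin{lemma}[see \cite{Trotter}]\label{lmcoord}
Let $P$ be a finite poset with at least two elements. If there are $t$ coordinates of $P$ such that every pair $(a,b)$ with $a\not\le b$ is reversed by one of them, then $\dim P\le t$.
\end{lemma}

\begin{lemma}\label{lmtie}
For every set $T$ of primes there are two coordinates of $\mathcal S$ with the following property. If neither of them reverses $(a,b)$, then $a_T=b_T$ or $\Omega_T(b)-\Omega_T(a)\ge1$.
\end{lemma}

\begin{lemma}\label{lmhash}
For every $\gamma\in(0,1]$ there is an integer $c_\gamma$ with the following property. Let $R$ be a finite nonempty set and let $s\ge1$ be an integer. Then there are $\lceil\log_3|R|\rceil+1$ partitions of $R$, each with at most $c_\gamma s$ blocks, such that every $S\subseteq R$ with $|S|\le s$ meets at least $|S|/(1+\gamma)$ blocks of one of these partitions.
\end{lemma}

\begin{lemma}[after Dushnik \cite{Dushnik}]\label{lmdush}
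Let $1\le k<M$. Suppose that $t$ linear orders on a set of size $M$ have the following property: for every element $p$ and every set $S$ of at most $k$ other elements, one of the orders puts $p$ above all of $S$. Then $t\ge\frac{k^2}{4}\left(1-\frac tM\right)$.
\end{lemma}

We now define the counterpart of the nice representations of \cite{ABC}. For posets of sets and multisets, this passage to orders on the atoms goes back to Dushnik \cite{Dushnik} and is also used in \cite{LS}.

\begin{definition}
Let $n\ge\|p_0\|$.
\begin{itemize}
\item[(1)] Let $\sigma$ be a linear order on $\mathcal P_n$, and list $\mathcal P_n$ from top to bottom as $r_1,\ldots,r_h$. The \emph{nice coordinate} of $\sigma$ is the map
\[
f_\sigma(m)=\bigl(v_{r_1}(m),\ldots,v_{r_h}(m)\bigr)
\]
from $\mathcal S$ to $\mathbb Z^h$ with the lexicographic order.
\item[(2)] A family of linear orders on $\mathcal P_n$ is \emph{$n$-suitable} if, for every $p\in\mathcal P_n$ and every $S\subseteq\mathcal P_n\setminus\{p\}$ with $\prod_{r\in S}\|r\|\le n$, some order of the family puts $p$ above all of $S$.
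\end{itemize}
\end{definition}
If $a\mid b$, then no entry of $f_\sigma(a)$ exceeds the corresponding entry of $f_\sigma(b)$. So $f_\sigma$ is a coordinate of $\mathcal S$, and hence of each of its subposets.

\begin{lemma}\label{lmnice}
Let $n\ge\|p_0\|$.
\begin{itemize}
\item[(a)] Let $\Sigma$ be an $n$-suitable family and let $a,b\in\mathcal S$. Suppose that $v_p(a)>v_p(b)$ for some $p\in\mathcal P_n$, and that the product of the primes $r$ with $v_r(b)>v_r(a)$ has norm at most $n$. Then $f_\sigma$ reverses $(a,b)$ for some $\sigma\in\Sigma$.
\item[(b)] The least size of an $n$-suitable family is $\dim D[1,n]$.
\end{itemize}
\end{lemma}
\begin{proof}
\begin{itemize}
\item[(a)] Let $S=\{r:v_r(b)>v_r(a)\}$. Then $S\subseteq\mathcal P_n\setminus\{p\}$, and some $\sigma\in\Sigma$ puts $p$ above all of $S$. Consider the highest prime in $\sigma$ at which the exponents of $a$ and $b$ differ. It is $p$ or lies above $p$, so it is not in $S$. Its exponent is therefore larger in $a$ than in $b$, and $f_\sigma(a)>f_\sigma(b)$.
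\item[(b)] Let $\Sigma$ be $n$-suitable, and let $a,b\in D[1,n]$ with $a\nmid b$. Some prime $p$ has $v_p(a)>v_p(b)$, and $\|p\|\le\|a\|\le n$. The product in (a) divides $b$, so its norm is at most $n$. By (a) and Lemma \ref{lmcoord}, $\dim D[1,n]\le|\Sigma|$.

Conversely, restrict the members of a realizer of $D[1,n]$ to $\mathcal P_n$. Given $p$ and $S$ as in the definition, let $m$ be the product of the primes in $S$. Then $m\in D[1,n]$ and $p\nmid m$, so some member of the realizer puts $p$ above $m$. This member puts $p$ above every divisor of $m$, and so above all of $S$. Hence the restrictions form an $n$-suitable family. \qed
\end{itemize}
\end{proof}

All our upper bounds rest on the next theorem.

\begin{theorem}\label{thkey}
Let $n\ge\|p_0\|$, and let $q$ be a prime power with $q\ge\pi(x_0)$ and $q^q>n$. Then $\dim D[1,n]\le q^2$.
\end{theorem}
\begin{proof}
Identify the digits $0,1,\ldots,q-1$ with the elements of $\mathbb F_q$, with the digit $0$ as the zero element. For an integer $i\ge0$ with base-$q$ expansion $i=\sum_e d_eq^e$, let
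\[
g_i(X)=\sum_e d_eX^e\in\mathbb F_q[X].
\]
We first show that
\begin{equation}\label{eqcoll}
\bigl|\{x\in\mathbb F_q:g_i(x)=g_j(x)\}\bigr|\ \le\ \log_q\|p_j\|\qquad\text{whenever }0\le i<j.
\end{equation}
The polynomial $g_j-g_i$ is nonzero and has degree at most $\lfloor\log_qj\rfloor$. If $j<q$, it is a nonzero constant and has no roots. If $j\ge q$, then $\pi(\|p_j\|)\ge j+1>\pi(x_0)$, so $\|p_j\|>x_0$. By (U), $j<\pi(\|p_j\|)\le\|p_j\|$, and the number of roots is at most $\log_qj\le\log_q\|p_j\|$. This proves (\ref{eqcoll}).

For $x,y\in\mathbb F_q$, define the block
\[
A_{x,y}=\{p_i\in\mathcal P_n:g_i(x)=y\}.
\]
For each fixed $x$, the blocks $A_{x,y}$ partition $\mathcal P_n$. Let $\sigma_{x,y}$ be the linear order on $\mathcal P_n$ that puts $A_{x,y}$ above its complement and, inside each of these two sets, puts primes of larger index higher. By Lemma \ref{lmnice}(b), it is enough to show that these $q^2$ orders form an $n$-suitable family.

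Let $p_i\in\mathcal P_n$, and let $S\subseteq\mathcal P_n\setminus\{p_i\}$ satisfy $\prod_{r\in S}\|r\|\le n$. Call $x\in\mathbb F_q$ \emph{obstructed} if $g_j(x)=g_i(x)$ for some $p_j\in S$ with $j>i$. By (\ref{eqcoll}), the number of obstructed elements is at most
\[
\sum_{p_j\in S,\ j>i}\log_q\|p_j\|\ \le\ \log_qn\ <\ q .
\]
Choose an $x$ that is not obstructed, and let $y=g_i(x)$. Then $p_i\in A_{x,y}$. Every prime of $S$ either lies outside $A_{x,y}$, or lies in $A_{x,y}$ and has index smaller than $i$. In both cases it is below $p_i$ in $\sigma_{x,y}$. \qed
\end{proof}

\section{The Dimension of Initial Segments}\label{secinit}
This section proves Theorem \ref{thinit}. Its first assertion is Theorem \ref{thkey} for the positive integers, where $x_0=1$ and $\pi(x_0)=0$. Its second assertion is a special case of the following lemma.

\begin{lemma}\label{lminit}
As $n\to\infty$, we have $\dim D[1,n]\le(1+o(1))\ell(n)^2$. If $\mathcal S$ also satisfies \textup{(L)}, then $\dim D[1,n]\ge\left(\frac1{16}-o(1)\right)\ell(n)^2$.
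\end{lemma}
\begin{proof}
Fix $\eta\in(0,1)$ and let $n$ be large. By the prime number theorem, there is a prime number $q$ with $(1+\eta)\ell(n)\le q\le(1+2\eta)\ell(n)$. Then $q\ge\pi(x_0)$ and
\[
q\log q\ \ge\ (1+\eta)\,\ell(n)\log\ell(n)\ =\ (1+\eta-o(1))\log n\ >\ \log n .
\]
Theorem \ref{thkey} gives $\dim D[1,n]\le(1+2\eta)^2\ell(n)^2$. Since $\eta$ is arbitrary, the upper bound follows.

For the lower bound, put
\[
t=\dim D[1,n],\qquad x=(\log n)^{2+\eta},\qquad M=\pi(x),\qquad k=\left\lfloor\frac{\ell(n)}{2+\eta}\right\rfloor .
\]
By (L), $M\ge(\log n)^{2+\eta/2}$ for large $n$. Hence $1\le k<M$, and $t/M\to0$ by the upper bound. By Lemma \ref{lmnice}(b), there is an $n$-suitable family of $t$ orders. A product of at most $k$ primes from $\mathcal P_x$ has norm at most $x^k\le n$. So the restrictions of these orders to $\mathcal P_x$ satisfy the hypothesis of Lemma \ref{lmdush}, and
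\[
t\ \ge\ (1-o(1))\frac{k^2}{4}\ =\ (1-o(1))\frac{\ell(n)^2}{4(2+\eta)^2}.
\]
Again $\eta$ is arbitrary, which gives the lower bound. \qed
\end{proof}

\section{The Dimension of Intervals}\label{secint}
We turn to Theorem \ref{thint}. For the positive integers $\|p_0\|=2$, so its displayed inequalities are a special case of the next lemma. Its last assertion then follows from Theorem \ref{thinit}, on taking $\epsilon=1$.

\begin{lemma}\label{lmint}
For every $\epsilon>0$ there is a constant $C$, depending only on $\epsilon$ and $\mathcal S$, such that for all $N\ge\kappa\ge\max(16,\|p_0\|^2)$,
\[
\dim D\bigl[1,\kappa/\|p_0\|\bigr]\ \le\ \dim D[N/\kappa,N]\ \le\ \dim D[1,\kappa^{1+\epsilon}]+C\log\kappa\,\log\log\kappa .
\]
\end{lemma}
\begin{proof}
Let $P=D[N/\kappa,N]$. For the lower bound, let $c$ be the first of $1,p_0,p_0^2,\ldots$ whose norm is at least $N/\kappa$. Since $N/\kappa\ge1$, we have $\|c\|\le\|p_0\|N/\kappa$. Hence $m\mapsto cm$ embeds $D[1,\kappa/\|p_0\|]$ in $P$. In particular, $P$ has at least two elements.

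For the upper bound, put $L=\log\kappa$ and choose $\gamma\in(0,1]$ with $(1+\gamma)^2\le1+\epsilon$. In this proof, implied constants depend only on $\gamma$ and $\mathcal S$. Let $w_j=(1+\gamma)^j\log2$ for $j\ge0$, and let $J$ be the largest index with $w_J\le L$. Then $J+1=O(\log L)$. The sets
\[
R_j=\{p\in\mathcal P_\kappa:\ w_j\le\log\|p\|<w_{j+1}\},\qquad 0\le j\le J,
\]
partition $\mathcal P_\kappa$. From now on, $j$ runs over the indices for which $R_j$ is nonempty. We use four families of coordinates of $P$.

\begin{itemize}
\item[(1)] Let $B$ be the set of primes of norm greater than $\kappa$. Take the two maps $m\mapsto\iota(m_B)$ and $m\mapsto-\iota(m_B)$. If $a,b\in P$ and $a\mid b$, then $\|b/a\|\le\kappa$, and so $a_B=b_B$. Thus both maps are coordinates of $P$.
\item[(2)] Take the map
\[
\rho(m)=\sum_j\sum_{p\in R_j}\bigl(\log\|p\|-w_j\bigr)\,v_p(m).
\]
It is a coordinate, because its coefficients are nonnegative.
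\item[(3)] For each $j$, apply Lemma \ref{lmhash} to $R_j$ with $s=s_j=\lfloor2L/w_j\rfloor+1$. For every block $T$ of every resulting partition, take the two coordinates given by Lemma \ref{lmtie}.
\item[(4)] Let $n=\kappa^{1+\epsilon}$. By Lemma \ref{lmnice}(b), there is an $n$-suitable family of size $\dim D[1,n]$. Take its nice coordinates.
\end{itemize}

We count the coordinates in (3). Since $w_{j+1}\le2w_j$, condition (U) gives $|R_j|\le\pi(x_0)+e^{2w_j}$. As $w_j\ge\log2$, the number of partitions of $R_j$ is $O(w_j)$. Each partition has at most $c_\gamma s_j\le3c_\gamma L/w_j$ blocks. So each $j$ contributes $O(L)$ coordinates, and the families (1)--(3) have $O(L\log L)$ members in total.

\begin{claim}
Let $a,b\in P$, and suppose that no coordinate in (1)--(3) reverses $(a,b)$. Let $S$ be the set of primes $p$ with $v_p(a)\ne v_p(b)$. Then $\prod_{p\in S}\|p\|\le n$.
\end{claim}

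To prove the claim, put
\[
z_p=v_p(b)-v_p(a),\qquad S_j=S\cap R_j,\qquad Z_j=\sum_{p\in R_j}z_p .
\]
By (1), $a_B=b_B$, so $S\subseteq\mathcal P_\kappa$. By (2), $\rho(b)-\rho(a)\ge0$. Therefore
\begin{equation}\label{eqbudget}
\sum_jw_jZ_j\ \le\ \sum_{p\in\mathcal P_\kappa}z_p\log\|p\|\ =\ \log\frac{\|b\|}{\|a\|}\ \le\ L .
\end{equation}

Consider one of the partitions of $R_j$ in (3), and a block $T$ of it. If $T$ misses $S_j$, then $\sum_{p\in T}z_p=0$. If $T$ meets $S_j$, then $a_T\ne b_T$, and Lemma \ref{lmtie} gives $\sum_{p\in T}z_p\ge1$. Summing over the blocks, we find that
\begin{equation}\label{eqblocks}
S_j\text{ meets at most }Z_j\text{ blocks of each of the chosen partitions of }R_j .
\end{equation}
In particular, every $Z_j$ is nonnegative. It now follows from (\ref{eqbudget}) that $Z_j\le L/w_j$ for each $j$.

Suppose that $|S_j|\ge s_j$. By Lemma \ref{lmhash}, a subset of $S_j$ of size $s_j$ meets at least $s_j/(1+\gamma)\ge s_j/2>L/w_j\ge Z_j$ blocks of one of the partitions. This contradicts (\ref{eqblocks}). Hence $|S_j|<s_j$, and Lemma \ref{lmhash} applies to $S_j$ itself. Together with (\ref{eqblocks}), it gives $|S_j|\le(1+\gamma)Z_j$. Using (\ref{eqbudget}) once more,
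\[
\sum_{p\in S}\log\|p\|\ \le\ \sum_j(1+\gamma)\,w_j\,|S_j|\ \le\ (1+\gamma)^2\sum_jw_jZ_j\ \le\ (1+\epsilon)L=\log n .
\]
This proves the claim.

Now let $a,b\in P$ with $a\nmid b$, and suppose that no coordinate in (1)--(3) reverses $(a,b)$. Choose a prime $p$ with $v_p(a)>v_p(b)$. This prime lies in $S$, and so do all primes $r$ with $v_r(b)>v_r(a)$. By the claim, $p\in\mathcal P_n$, and the product of these primes $r$ has norm at most $n$. By Lemma \ref{lmnice}(a), a coordinate in (4) reverses $(a,b)$. Lemma \ref{lmcoord} now gives $\dim P\le\dim D[1,n]+O(L\log L)$. \qed
\end{proof}

\section{Other Divisibility Orders}\label{secgen}
We first deduce Theorem \ref{thgen}, and then check its hypotheses in two examples. Fix $\epsilon>0$. As $\kappa\to\infty$,
\[
\ell\bigl(\kappa/\|p_0\|\bigr)\sim\ell(\kappa),\qquad
\ell(\kappa^{1+\epsilon})\le(1+\epsilon)\ell(\kappa),\qquad
\log\kappa\,\log\log\kappa=o\bigl(\ell(\kappa)^2\bigr).
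\]
Lemmas \ref{lminit} and \ref{lmint} therefore give
\[
\left(\tfrac1{16}-o(1)\right)\ell(\kappa)^2\ \le\ \dim D_{\mathcal S}[N/\kappa,N]\ \le\ \left((1+\epsilon)^2+o(1)\right)\ell(\kappa)^2 ,
\]
where the error terms do not depend on $N$. Since $\epsilon$ is arbitrary, Theorem \ref{thgen} follows.

\subsection{Polynomials over a finite field}
Fix a prime power $r$. For integers $d\ge\delta\ge0$, let $F_r(d,\delta)$ be the set of monic polynomials over $\mathbb F_r$ with degree between $d-\delta$ and $d$, ordered by divisibility.

\begin{corollary}
As $\delta\to\infty$, uniformly in $d\ge\delta$,
\[
\left(\tfrac1{16}-o(1)\right)\left(\frac{\delta}{\log_r\delta}\right)^2\ \le\ \dim F_r(d,\delta)\ \le\ (1+o(1))\left(\frac{\delta}{\log_r\delta}\right)^2 .
\]
\end{corollary}
\begin{proof}
The monic polynomials in $\mathbb F_r[X]$ form an arithmetical semigroup with norm $\|f\|=r^{\deg f}$, whose primes are the monic irreducible polynomials. Let $r^e\le x<r^{e+1}$ with $e\ge1$. The map $f\mapsto X^{e-\deg f}f$ sends the primes of degree at most $e$ injectively to monic polynomials of degree $e$. Hence $\pi(x)\le r^e\le x$, which gives (U). By Gauss's formula there are at least $r^e/(2e)$ monic irreducible polynomials of degree $e$, which gives (L). Apply Theorem \ref{thgen} with $N=r^d$ and $\kappa=r^\delta$, and note that $\ell(r^\delta)\sim\delta/\log_r\delta$. \qed
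\end{proof}

\subsection{Ideals of a number field}
Let $K$ be a number field. Let $I_K[u,v]$ be the set of nonzero ideals of its ring of integers with absolute norm in $[u,v]$, ordered by divisibility, that is, by reverse inclusion.

\begin{corollary}
For fixed $K$, as $\kappa\to\infty$ and uniformly in $N\ge\kappa$,
\[
\left(\tfrac1{16}-o(1)\right)\ell(\kappa)^2\ \le\ \dim I_K[N/\kappa,N]\ \le\ (1+o(1))\,\ell(\kappa)^2 .
\]
\end{corollary}
\begin{proof}
By unique factorization into prime ideals, the nonzero ideals form an arithmetical semigroup under the absolute norm. Landau's prime ideal theorem \cite{Landau} states that $\pi(x)\sim x/\log x$ in this semigroup. So (U) and (L) hold, and Theorem \ref{thgen} applies. \qed
\end{proof}

\newpage
\appendix
\section{Appendix}
\textbf{Lemma \ref{lmcoord}:} Let $P$ be a finite poset with at least two elements. If there are $t$ coordinates of $P$ such that every pair $(a,b)$ with $a\not\le b$ is reversed by one of them, then $\dim P\le t$.
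\begin{proof}
Fix a linear extension of $P$. For each coordinate $f$, order the elements by their values under $f$, breaking ties by the fixed extension. The result is a linear extension of $P$ that puts $a$ above $b$ whenever $f$ reverses $(a,b)$. These $t$ linear extensions form a realizer. \qed
\end{proof}

\noindent
\textbf{Lemma \ref{lmtie}:} For every set $T$ of primes there are two coordinates of $\mathcal S$ with the following property. If neither of them reverses $(a,b)$, then $a_T=b_T$ or $\Omega_T(b)-\Omega_T(a)\ge1$.
\begin{proof}
Order $\mathbb Z^2$ lexicographically, and put
\[
f^{+}(m)=\bigl(\Omega_T(m),\iota(m_T)\bigr),\qquad f^{-}(m)=\bigl(\Omega_T(m),-\iota(m_T)\bigr).
\]
If $a\mid b$, then $\Omega_T(a)\le\Omega_T(b)$, and equality forces $a_T=b_T$. So both maps are coordinates. If $\Omega_T(a)>\Omega_T(b)$, both reverse $(a,b)$. If $\Omega_T(a)=\Omega_T(b)$ and $a_T\ne b_T$, one of them does. In the remaining cases $a_T=b_T$, or $\Omega_T(b)-\Omega_T(a)$ is a positive integer. \qed
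\end{proof}

\noindent
\textbf{Lemma \ref{lmhash}:} For every $\gamma\in(0,1]$ there is an integer $c_\gamma$ with the following property. Let $R$ be a finite nonempty set and let $s\ge1$ be an integer. Then there are $\lceil\log_3|R|\rceil+1$ partitions of $R$, each with at most $c_\gamma s$ blocks, such that every $S\subseteq R$ with $|S|\le s$ meets at least $|S|/(1+\gamma)$ blocks of one of these partitions.
\begin{proof}
Let $\beta=\gamma/(1+\gamma)$ and $c_\gamma=\lceil6^{1/\beta}\rceil$. Color the elements of $R$ independently and uniformly with $c_\gamma s$ colors. Fix a set $S$ of size $u$, where $1\le u\le s$, and reveal the colors of its elements one at a time. Whatever the earlier colors are, the next element repeats one of them with probability at most $1/c_\gamma$. If $S$ receives fewer than $u/(1+\gamma)$ colors, then more than $\beta u$ of its elements are repeats. A union bound over the possible sets of repeats shows that this has probability at most $2^uc_\gamma^{-\beta u}\le3^{-u}$.

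Now take $h=\lceil\log_3|R|\rceil+1$ independent colorings. The probability that some nonempty $S$ with $|S|\le s$ receives fewer than $|S|/(1+\gamma)$ colors in all of them is at most
\[
\sum_{u\ge1}|R|^u\,3^{-hu}\ \le\ \sum_{u\ge1}3^{-u}\ <\ 1 .
\]
For an outcome in which there is no such $S$, the color classes give the required partitions. \qed
\end{proof}

\noindent
\textbf{Lemma \ref{lmdush}:} Let $1\le k<M$. Suppose that $t$ linear orders on a set of size $M$ have the following property: for every element $p$ and every set $S$ of at most $k$ other elements, one of the orders puts $p$ above all of $S$. Then $t\ge\frac{k^2}{4}\left(1-\frac tM\right)$.
\begin{proof}
We may assume that $t<M$. Let $u=\lfloor k/2\rfloor$. Choose an element $p$ uniformly at random, and then a set $U$ of $u$ other elements uniformly at random. Let $Y$ be the number of orders that put $p$ above all of $U$. By symmetry, the expectation of $Y$ is $t/(u+1)$. With probability at least $1-t/M$, the element $p$ is not the top element of any of the orders. Hence there is a choice of $p$ and $U$ for which $p$ is not a top element and
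\[
Y\le\frac{t}{(u+1)(1-t/M)} .
\]
Let $S$ consist of $U$ and the top elements of the orders counted by $Y$. Then $p\notin S$, and no order puts $p$ above all of $S$. By hypothesis $|S|>k$, so $Y\ge|S|-u>k/2$. Since also $u+1>k/2$, we obtain $t\ge Y(u+1)(1-t/M)\ge\frac{k^2}{4}(1-t/M)$. \qed
\end{proof}
\end{document}
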